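\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{$\Z_2\Z_4$-additive cyclic codes,\\ asymptotic rate and minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymptotically good $\Z_2\Z_4$-additive cyclic codes are known at rate $1/3$. We prove that the supremum of the rates of all asymptotically good families is exactly $(1+2r^*)/3$, where $r^*$ is the corresponding supremum for binary linear cyclic codes. Hence the rate $1/3$ can be exceeded if and only if asymptotically good binary cyclic codes exist. If they do not exist, the supremum of the relative distances is exactly $1/4$, and no family of self-dual codes is good. The main tool is a bound on the number of low-weight words of a cyclic code that depends only on the codimension of a cyclic subcode with large distance. Good families of every rate below $1/3$ are constructed in deterministic polynomial time.
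\end{abstract}

\section{Introduction}

A $\Z_2\Z_4$-additive code is a subgroup $\C$ of $\Z_2^\alpha\times\Z_4^\beta$, and its words are written $(u\mid u')$. It is \emph{cyclic} if it is invariant under the simultaneous cyclic shift of the two blocks. Its Gray image is a binary code of length $n=\alpha+2\beta$, in which the symbols $0,1,2,3$ of $\Z_4$ have weights $0,1,2,1$. Let $d(\C)$ be the minimum distance of this image. The \emph{rate} and the \emph{relative distance} of $\C$ are
$$R(\C)=\frac{\log|\C|}{n},\qquad \Delta(\C)=\frac{d(\C)}{n}.$$
Logarithms and entropies are in base $2$.

We use the type $(\alpha,\beta;\gamma,\delta;\kappa)$ as in \cite{AddDual,BFT}. Thus $\C\cong\Z_2^\gamma\times\Z_4^\delta$, the subcode $\C_b$ of words of order at most two has dimension $\gamma+\delta$, and its projection $(\C_b)_X$ on the binary block has dimension $\kappa$. For $\beta$ odd, Abualrub, Siap and Aydin \cite{Abu} showed that a cyclic code has the form
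\begin{equation}\label{form}
\C=\langle (b\mid 0),(\ell\mid fh+2f)\rangle,\qquad fgh=x^\beta-1.
\end{equation}
Borges, Fern\'andez-C\'ordoba and Ten-Valls \cite{BFT} expressed the type and the dual code in terms of these polynomials. Here we ask which rates and distances long codes of this family can have.

A sequence of codes is \emph{good} if the lengths tend to infinity and the rates and relative distances tend to positive limits. These limits are the rate and the relative distance of the sequence. Let $R^*$ be the supremum of the rates of good sequences of $\Z_2\Z_4$-additive cyclic codes. Let $r^*$ be the same supremum for binary linear cyclic codes, with $r^*=0$ if there is no good sequence. Whether $r^*>0$ is a classical open problem; see \cite[Research Problem 9.2]{MS}, \cite{EKL} and, for a recent statement, \cite{SD26}.

Random double circulant codes are good, by work of Chen, Peterson and Weldon, Kasami, Chepyzhov, and Bazzi and Mitter \cite{CPW,Kas,Che,BM}. By a similar method, Fan and Liu \cite{FL} obtained good $\Z_2\Z_4$-additive cyclic codes of rate $1/3$, so that $R^*\ge 1/3$. Our main result, Theorem~\ref{main}, is the identity
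$$R^*=\frac{1+2r^*}{3}.$$
We do not decide whether $r^*>0$. The identity shows that this problem is equivalent to exceeding the rate of Fan and Liu. We also find a threshold for the distance: relative distances arbitrarily close to $1/4$ occur, and any larger one forces $r^*>0$. The upper bounds hold for all $\alpha$ and $\beta$, while all the codes we construct have $\beta$ odd.

The upper bound on $R^*$ is elementary, and most of the work goes into the lower bound. There a random double circulant code has to be attached to an arbitrary good cyclic code $P$. The usual count of the low-weight words in a cyclic code $D$ has exponent proportional to $\dim D$ (see \cite{BM}), which is too weak when $D\supseteq P$. Proposition~\ref{count} replaces it by $\dim D-\dim P$.

\section{Asymptotically good $\Z_2\Z_4$-additive cyclic codes}

\subsection{Parameters and upper bounds}

A $\Z_2\Z_4$-additive cyclic code $\C$ determines two binary cyclic codes,
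$$P_X=\{u\in\Z_2^\alpha : (u\mid 0)\in\C\},\qquad P_Y=\{v\in\Z_2^\beta : (0\mid 2v)\in\C\}.$$
As in \cite{BFT}, put $\kappa_1=\dim P_X$ and $\kappa_2=\kappa-\kappa_1$. Put also $\lambda=\dim P_Y$. Projecting $\C_b$ on the binary block gives $\gamma+\delta=\kappa+\lambda$. Projecting it on the quaternary block shows that the binary cyclic code
$$B=\{v : (u\mid 2v)\in\C \text{ for some } u\}$$
has dimension $\kappa_2+\lambda$. Finally, $2\C$ has $2^\delta$ words, all of the form $(0\mid 2v)$. Therefore,
\begin{equation}\label{dims}
\log|\C|=\kappa_1+\kappa_2+\lambda+\delta,\qquad \delta\le\lambda,\qquad \kappa_2\le\alpha-\kappa_1,\qquad \kappa_2\le\beta-\lambda.
\end{equation}
Nonzero words of $P_X$ have weight at least $d(\C)$, and those of $P_Y$ have weight at least $d(\C)/2$. So each of these codes, if nonzero, has length at least $d(\C)/2$ and relative distance at least $\Delta(\C)$.

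\begin{proposition}\label{upperR}
Every $\Z_2\Z_4$-additive cyclic code satisfies
$$\log|\C|\le \frac n3+\frac23(\kappa_1+2\lambda).$$
Consequently, $R^*\le(1+2r^*)/3$.
\end{proposition}
\begin{proof}
By (\ref{dims}), $\log|\C|\le\kappa_1+2\lambda+\kappa_2$ and $3\kappa_2\le n-\kappa_1-2\lambda$, which gives the inequality. If $R(\C)>1/3$, it follows that $P_X$ or $P_Y$ has rate at least $(3R(\C)-1)/2$. For a good sequence of rate $R>1/3$, these binary codes contain a good subsequence of rate at least $(3R-1)/2$.
\end{proof}

\begin{proposition}\label{upperD}
Assume that $r^*=0$. Then every good sequence of $\Z_2\Z_4$-additive cyclic codes has $\delta=o(n)$ and relative distance at most $1/4$.
\end{proposition}
\begin{proof}
We have $\kappa_1=o(n)$ and $\lambda=o(n)$, since otherwise the codes $P_X$ or $P_Y$ would contain a good subsequence. By (\ref{dims}), $\delta=o(n)$ and $\kappa_2\ge cn$ for some $c>0$ and all large $n$. The cyclic codes $(\C_b)_X$ and $B$ have dimension at least $\kappa_2$. As $r^*=0$, both contain a nonzero word of weight $o(n)$.

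Fix $j\ge1$. The shifts of such a word cover all the coordinates, so the dimension of their span tends to infinity. Choose $j$ independent shifts in $(\C_b)_X$ and lift them to $\C_b$. The lifts span a space of dimension $j$ whose words $(u\mid 2v)$ all have $\wt(u)=o(n)$. Each coordinate of $v$ is nonzero in at most $2^{j-1}$ of these words. Averaging over the nonzero ones, we get
$$d(\C)\le \frac{2^j}{2^j-1}\,\beta+o(n).$$
Since $j$ is arbitrary, $d(\C)\le\beta+o(n)$. The same argument starting from $B$ gives $d(\C)\le\alpha/2+o(n)$. Hence $4d(\C)\le\alpha+2\beta+o(n)$.
\end{proof}

\subsection{Low-weight words in nested cyclic codes}

In this subsection, $P\subseteq D$ are binary cyclic codes of length $N$ and $t=\dim D-\dim P$. We assume that $P$ has no nonzero word of weight at most $w$, where $0<w\le N/2$. For $U\subseteq\Z_N$, let $D_U$ be the space of words of $D$ supported in $U$. Let $\wt_U(c)$ be the number of nonzero coordinates of $c$ \emph{outside} $U$.

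\begin{lemma}\label{erasure}
If $j$ is a positive integer and $|U|\le w/j$, then $\dim D_U\le 2t/j$.
\end{lemma}
\begin{proof}
Let $e=\dim D_U$ and let $I$ be an information set of $D_U$. Suppose that $|W|\le N/2$. By averaging, there is $a\in\Z_N$ with $|(I+a)\cap W|\le e/2$. A word of $D_{U+a}$ is determined by its values on $I+a$, so $\dim(D_{U+a}\cap D_W)\le e/2$. Therefore,
$$\dim D_{W\cup(U+a)}\ge\dim D_W+e/2.$$
Starting from $W=\emptyset$ and applying this $j$ times, we obtain a set $W$ with $|W|\le w$ and $\dim D_W\ge je/2$. Since $D_W\cap P=0$, we have $je/2\le t$.
\end{proof}

The next result counts words with arbitrary supports. We disclose the support of a random low-weight word in rounds. In each round the word is mixed with many independent copies of itself, and only the coset of $P$ containing the mixture is disclosed. This uncovers half of the remaining support, while the cost of about $t$ bits is shared among all the copies.

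\begin{proposition}\label{count}
For every integer $j\ge2$, the code $D$ has at most $2^{6t/j+4}$ words of weight at most $w/(2400j^2)$.
\end{proposition}
\begin{proof}
Let $w_0=w/(2400j^2)$, let $L$ be the set of words of $D$ of weight at most $w_0$, and let $X$ be uniform on $L$. For $i\ge0$, put
$$\nu_i=j(i+1)^2,\qquad \tau_i=\frac{w}{2j(i+1)^2}.$$
Then $\sum_i1/\nu_i\le 2/j$ and $\sum_i\tau_i\le w/j$.

We define random variables $Z_0,Z_1,\dots$ and sets $U_0=\emptyset,U_1,\dots$. The set $U_i$ will be a function of $\Theta_i=(Z_0,\dots,Z_{i-1})$ with $|U_i|\le\sum_{l<i}\tau_l$. A variable $Z_i$ is either a coset in $D/P$ or the symbol \emph{stop}. After a stop, all later variables are \emph{stop} and the set no longer changes. Let $G_i$ be the event that $\Theta_i$ contains no stop.

On $G_i$, round $i$ goes as follows. Put $X_1=X$, and draw $X_2,\dots,X_{\nu_i}$ independently from the conditional law of $X$ given $\Theta_i$. If $\sum_l\wt_{U_i}(X_l)>\tau_i$, put $Z_i=\emph{stop}$ and $U_{i+1}=U_i$. Otherwise, draw independent uniform bits $a_1,\dots,a_{\nu_i}$ and put
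$$Y=\sum_l a_lX_l,\qquad Z_i=Y+P,\qquad U_{i+1}=U_i\cup\supp(Y).$$
Here $\wt_{U_i}(Y)\le\tau_i$. No other word of the coset $Z_i$ has this property, because the difference would be a nonzero word of $P$ of weight at most $|U_i|+2\tau_i\le2w/j\le w$. So $U_{i+1}$ is a function of $\Theta_{i+1}$, and it has the required size.

\emph{The information disclosed is small.} Given $\Theta_i$, on $G_i$, the words $X_l$ are independent and play symmetric roles in $Z_i$. So their mutual informations with $Z_i$ are equal, and add up to at most the entropy of $Z_i$. As $Z_i$ takes at most $2^t+1$ values, $I(X;Z_i\mid\Theta_i)\le(t+1)/\nu_i$. By the chain rule, for every $M$,
\begin{equation}\label{info}
I(X;\Theta_M)\le 2(t+1)/j.
\end{equation}

\emph{The support is usually found.} Let $e_i=\mathbb{E}[\wt_{U_i}(X)\mathbf{1}_{G_i}]$. Fix $\Theta_i$ and words $X_l$ for which round $i$ does not stop. Because of the bit $a_1$, each coordinate in $\supp(X)$ lies in $\supp(Y)$ with probability $1/2$. Hence $e_{i+1}\le e_i/2$, and $e_i\le w_02^{-i}$. By Markov's inequality, the probability that a stop ever occurs is at most
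$$\sum_{i\ge0}\frac{\nu_ie_i}{\tau_i}\le\frac{2j^2w_0}{w}\sum_{i\ge0}\frac{(i+1)^4}{2^i}=\frac{600j^2w_0}{w}=\frac14.$$
Choose $M$ with $e_M\le1/4$. Then the event $X\in D_{U_M}$ has probability $p\ge1/2$.

We always have $|U_M|\le w/j$. Conditioning on whether $X\in D_{U_M}$ and using Lemma~\ref{erasure}, we obtain
$$H(X\mid\Theta_M)\le 1+\frac{2pt}{j}+(1-p)\log|L|.$$
Together with (\ref{info}) and $H(X)=\log|L|$, this gives
$$\log|L|\le\frac{2t}{j}+\frac1p\left(1+\frac{2(t+1)}{j}\right)\le\frac{6t}{j}+4.\qedhere$$
\end{proof}

\subsection{Generator polynomials of good codes}

We now choose the polynomial $\ell$ in (\ref{form}). For $N$ odd, a divisor of $x^N-1$ over $\Z_2$ and its Hensel lift to $\Z_4$ are denoted by the same letter. Let $\eta=1/(2400\cdot60^2)$.

\begin{proposition}\label{glue}
Let $N$ be odd and larger than an absolute constant, and let $fgh=x^N-1$. Suppose that every irreducible factor of $h$ has degree at least $\frac32\log N$. Suppose also that the binary code $P=\langle fh\rangle$ has no nonzero word of weight at most $w$, where $0<w\le N/2$. Then there is $\ell_0\in\Z_2[x]/(h)$ such that the code
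$$\C=\langle(fh\mid0),(f\ell_0\mid fh+2f)\rangle\subseteq\Z_2^N\times\Z_4^N$$
satisfies $\log|\C|=3\deg(g)+\deg(h)$ and $d(\C)>\eta w$.
\end{proposition}
\begin{proof}
By the Chinese remainder theorem, $\C$ is the direct sum of its components modulo $f$, $g$ and $h$. The component modulo $f$ is zero. The component modulo $g$ is the whole of $\Z_2[x]/(g)\times\Z_4[x]/(g)$. The component modulo $h$ is $\{(\ell_0a\mid2a): a\in\Z_2[x]/(h)\}$. This gives the size of $\C$.

The quaternary part of a word of order four reduces modulo $2$ to a nonzero word of $P$, so such a word has weight larger than $w$. The remaining words are the pairs $(u\mid2v)$ with $u,v$ in the binary code $\langle f\rangle$ and $u\equiv\ell_0v\pmod h$.

Suppose that one of these is nonzero and has weight at most $\eta w$. If $h$ divided $v$, then $u$ and $v$ would lie in $P$ and both would vanish. So $h_1=h/\gcd(h,v)$ has degree $t\ge1$. Both $u$ and $v$ lie in $D=\langle fh/h_1\rangle$, which contains $P$ with codimension $t$. By Proposition~\ref{count} with $j=60$, there are at most $2^{t/5+8}$ candidate pairs $(u,v)$ for a given $h_1$.

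Choose $\ell_0$ uniformly at random. Since $h$ is squarefree, $v$ is invertible modulo $h_1$. So each candidate satisfies $u\equiv\ell_0v\pmod{h_1}$ with probability $2^{-t}$. The polynomial $h$ has at most $N$ irreducible factors, whence
$$\Pr[d(\C)\le\eta w]\le 256\sum_{h_1\mid h,\ h_1\ne1}2^{-\frac45\deg(h_1)}\le256\left((1+N^{-6/5})^N-1\right).$$
The right-hand side tends to zero.
\end{proof}

An arbitrary good cyclic code need not satisfy these hypotheses. Its length may be even, or all the factors of $x^N-1$ may have degree at most about $\log N$. The next two lemmas remove these difficulties. The first is the reduction of Castagnoli, Massey, Schoeller and von Seemann \cite{Cas}; we include the proof because we need to keep the rate.

\begin{lemma}\label{odd}
If there is a good sequence of binary cyclic codes of rate $r$, then there is one with odd lengths and rate at least $r$.
\end{lemma}
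\begin{proof}
Let $C$ have length $2^an$ with $n$ odd, rate $\rho>0$ and relative distance $\Delta$. Write its generator as $\prod p^{e_p}$, where $p$ runs over the irreducible factors of $x^n-1$. Let $\bar C$ be the code of length $n$ generated by the product of those $p$ with $e_p=2^a$. Its rate is at least $\rho$. For $c\in\bar C$, the word $(x^n-1)^{2^a-1}c$ lies in $C$ and consists of $2^a$ copies of $c$. So $\bar C$ has relative distance at least $\Delta$.

It remains to see that $a$ is bounded along the sequence. Let $j=\lceil\log(1/\rho)\rceil$ and suppose that $a\ge j$. Some $p$ has $e_p\le(1-\rho)2^a\le2^a-2^{a-j}$. Then $(x^n-1)^{2^a}/p^{2^{a-j}}$ is a nonzero word of $C$. It is a polynomial in $x^{2^{a-j}}$, so its weight is at most $2^jn$. Hence $2^a\le2^j/\Delta$.
\end{proof}

The second lemma uses cyclic concatenation, which goes back to Berlekamp and Justesen \cite{BJ}. We choose the outer length so that the degrees of the roots of unity grow more than the logarithm of the length does, although mostly by a bounded factor.

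\begin{lemma}\label{enlarge}
For every $\varepsilon\in(0,1)$ there are $c\in(0,1)$ and $n_0$ with the following property. Let $P_0$ be a binary cyclic code of odd length $n\ge n_0$ and rate $r$, with no nonzero word of weight at most $\Delta n$. Then there is a binary cyclic code $P$ of odd length $N\ge n$ such that
\begin{enumerate}
\item $P$ has rate at least $r-\varepsilon$ and no nonzero word of weight at most $c\Delta N$;
\item the irreducible factors of $x^N-1$ of degree less than $\frac32\log N$ have total degree at most $\varepsilon N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an integer \emph{smooth} if it has the form $2^a3^b$, and let $e^\circ$ be the largest smooth divisor of $e$. The reciprocals of the smooth integers have a finite sum. So we can fix a power of two $K\ge4/\varepsilon$ such that the sum of $1/u$ over smooth $u>K$ is at most $\varepsilon/8$.

Let $k$ be the order of $2$ modulo $n$, and put
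$$s=Kk^\circ,\qquad m=2^{2s}-2^s+1,\qquad N=nm.$$
Since $s$ is smooth, $m$ is the value at $2$ of the cyclotomic polynomial of order $6s$. Since $s$ is even, $m$ is prime to $6$. Hence $2$ has order exactly $6s$ modulo every prime divisor of $m$. As $6s\nmid k$, we get $\gcd(n,m)=1$. Moreover, every $m$th root of unity $z\ne1$ has degree $6s$ over $\F_2$.

For an $n$th root of unity $\xi$, let $k_\xi$ be its degree over $\F_2$. Call $\xi$ \emph{regular} if
$$k_\xi\ge\tfrac12\log n\qquad\text{and}\qquad k^\circ/k_\xi^\circ\le K.$$
The first condition fails for at most $2\sqrt n$ roots. The roots with $k^\circ/k_\xi^\circ=u$ lie in the subgroup of order $n'=\gcd(n,2^{k/u}-1)$. The order of $2$ modulo $n'$ divides $k/u$, and the kernel of $\Z_n^\times\to\Z_{n'}^\times$ has at most $n/n'$ elements. So $n'\le n/u$. By the choice of $K$, at most $\varepsilon n/4$ roots are irregular when $n$ is large.

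If $\xi$ is regular and $z\neq1$, then the degree of $\xi z$ is
$$\operatorname{lcm}(k_\xi,6s)=\frac{6sk_\xi}{k_\xi^\circ}\ge6\max(k_\xi,s),$$
whereas $\log N\le2k_\xi+2s\le4\max(k_\xi,s)$. The other $N$th roots of unity number at most $(\varepsilon/4+1/m)N\le\varepsilon N$. This proves the second statement. Note also that the displayed degree is at most $6K^2k_\xi$.

Identify the words of length $N$ with the elements $a(x,y)=\sum_ia_i(x)y^i$ of $\F_2[x,y]/(x^n-1,y^m-1)$, so that cyclic codes are the ideals. Let $\omega$ be a primitive $m$th root of unity, $c=\varepsilon/(24K^2)$ and $L=\lfloor cm\rfloor$. Let $\Xi$ contain one root from each conjugacy class of regular roots. Define $P$ by the following conditions:
\begin{itemize}
\item every $a_i$ lies in $P_0$ and vanishes at all the irregular roots;
\item $a(\xi,\omega^l)=0$ for $\xi\in\Xi$ and $1\le l\le L$.
\end{itemize}
This is an ideal. The first condition leaves dimension at least $(r-\varepsilon/4)N$. The second imposes at most $6K^2L\sum_{\xi\in\Xi}k_\xi\le\varepsilon N/4$ binary equations. So the rate is at least $r-\varepsilon$.

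If $a\in P$ is nonzero, then $a(\xi,y)\ne0$ for some $\xi\in\Xi$. By the BCH bound, at least $L+1>cm$ of the $a_i$ are nonzero. Each of them has weight larger than $\Delta n$, so $\wt(a)>c\Delta N$.
\end{proof}

The bound of Proposition~\ref{upperD} is approached by concatenating a double circulant code with a simplex code.

\begin{proposition}\label{quarter}
For every $\varepsilon\in(0,1)$ there is a good sequence of $\Z_2\Z_4$-additive cyclic codes with relative distance at least $(1-\varepsilon)/4$.
\end{proposition}
\begin{proof}
Fix a prime $e>\max(5,2/\varepsilon)$, and let $q=2^e$ and $p=5^s$, with $s\to\infty$. Then $q$ is a primitive root modulo $p$. So a primitive $p$th root of unity $\zeta$ generates a field $F$ of degree $k=4p/5$ over $\F_q$. For $a\in F$, let $u(a)=(\Tr_{F/\F_q}(a\zeta^j))_{j\in\Z_p}$.

Any $k$ cyclically consecutive coordinates of $u(a)$ determine $a$. If $u(a)$ has weight $w$, one such window has at most $wk/p$ nonzero entries. So at most $p2^kq^{wk/p}$ elements $a$ give weight $w$. The number of pairs $(a,a')$ with $\wt(u(a))+\wt(u(a'))\le(1-\varepsilon)p$ is therefore at most
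$$(p+1)^2p^24^kq^{(1-\varepsilon)k}.$$
Since $q^\varepsilon>4$, this is less than $q^k$ for large $s$. Hence some $\mu\in F$ satisfies $\wt(u(a))+\wt(u(\mu a))>(1-\varepsilon)p$ for all $a\ne0$.

Let $\theta$ generate $\F_q^\times$, let $\beta=(q-1)p$, and put $v(a)=(\Tr_{F/\F_2}(a(\theta\zeta)^i))_{i\in\Z_\beta}$. As $\gcd(q-1,p)=1$, we have $\wt(v(a))=\frac q2\wt(u(a))$. The code
$$\C=\{(v(a),v(a)\mid2v(\mu a)) : a\in F\}\subseteq\Z_2^{2\beta}\times\Z_4^\beta$$
is cyclic, because the shift multiplies $a$ by $\theta\zeta$. It has $n=4\beta$, rate $e/(5(q-1))$ and minimum distance larger than $(1-\varepsilon)qp>(1-\varepsilon)n/4$.
\end{proof}

These results combine as follows.

\begin{theorem}\label{main}
The supremum of the rates of good sequences of $\Z_2\Z_4$-additive cyclic codes is
$$R^*=\frac{1+2r^*}{3}.$$
In particular, a good sequence of rate larger than $1/3$ exists if and only if good binary cyclic codes exist. If $r^*=0$, the supremum of the relative distances of good sequences is $1/4$.
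\end{theorem}
\begin{proof}
The last statement follows from Propositions~\ref{upperD} and~\ref{quarter}. The upper bound on $R^*$ is Proposition~\ref{upperR}.

For the lower bound, take binary cyclic codes $P_0$ of odd lengths $n\to\infty$ and rates tending to $r$, with no nonzero word of weight at most $\Delta n$, for a fixed $\Delta\in(0,1/2]$. If $r^*>0$, Lemma~\ref{odd} allows us to take $r$ arbitrarily close to $r^*$. If $r^*=0$, we take the zero codes and $r=0$.

Fix a small $\varepsilon>0$ and let $P$ be given by Lemma~\ref{enlarge}. Write its generator polynomial as $fh$, where $f$ collects the irreducible factors of degree less than $\frac32\log N$, and let $fgh=x^N-1$. Then $\deg(f)\le\varepsilon N$ and $\deg(g)\ge(r-\varepsilon-o(1))N$. Proposition~\ref{glue}, with $w=c\Delta N$, gives a code $\C$ with $\alpha=\beta=N$, relative distance larger than $\eta c\Delta/3$, and
$$\log|\C|=N-\deg(f)+2\deg(g)\ge(1+2r-3\varepsilon-o(1))N.$$
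A subsequence of these codes is good and has rate at least $(1+2r)/3-\varepsilon$.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item If there is a good sequence of self-dual $\Z_2\Z_4$-additive cyclic codes, then $r^*\ge1/4$.
\item There is a good sequence of $\Z_2\Z_4$-additive cyclic codes with $\delta/n$ bounded away from zero if and only if $r^*>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Self-dual codes have rate $1/2$, so the first statement follows from Theorem~\ref{main}. In the second, necessity is part of Proposition~\ref{upperD}. For sufficiency, the codes in the proof of Theorem~\ref{main} have $\delta=\deg(g)$, and we may take $\varepsilon<r$.
\end{proof}

\section{Examples}

We first illustrate the generators of Proposition~\ref{glue} at a small length. Let $N=7$, $f=1$, $g=x-1$, $h=x^6+x^5+\dots+1$ and $\ell_0=x^2+x+1$. Then $P$ is the repetition code and
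$$\C=\langle(h\mid0),(x^2+x+1\mid h+2)\rangle$$
has $n=21$ and $2^9$ words. Since $\ell_0$ is invertible modulo $h$, we have $P_X=P_Y=P$, so $\kappa_1=\lambda=1$. The inequality of Proposition~\ref{upperR} reads $9\le7+2$ and is attained.

The self-dual code of type $(14,7;8,3;7)$ in \cite{BFT} has $n=28$ and $\kappa_1=\lambda=4$. The codes $P_X$ and $P_Y$ have rates $2/7$ and $4/7$. By Proposition~\ref{upperR}, one of these two rates is at least $1/4$ for every self-dual cyclic code.

The codes of \cite{FL} are obtained by a random choice. Below rate $1/3$ this can be avoided by the classical device of searching for a short inner code and concatenating it with a Reed--Solomon code, in the cyclic form of \cite{BJ}.

\begin{proposition}
For every $R<1/3$ there is a good sequence of $\Z_2\Z_4$-additive cyclic codes of rate at least $R$ whose generator matrices can be computed in deterministic polynomial time.
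\end{proposition}
\begin{proof}
Fix $j\ge1$ and $\varepsilon\in(0,1)$ with $(1-\varepsilon)(1-3^{-j})\ge3R$. For large $a$, let $N=3^a$, $g=1$, $f=x^{3^{a-j}}-1$ and $h=(x^N-1)/f$. Since $2$ is a primitive root modulo $N$, the degrees of the irreducible factors of $h$ are multiples of $e=2\cdot3^{a-j}$. Proposition~\ref{glue}, with $P=0$ and $w=N/2$, gives a code $\C_0\cong\Z_2[x]/(h)$ with $d(\C_0)>\eta N/2$. It can be found by exhaustive search in time $2^{O(N)}$.

The ring $\Z_2[x]/(h)$ is a product of fields containing $\F_Q$, where $Q=2^e$. So $\C_0$ is a vector space over $\F_Q$ on which the shift acts linearly. Let $m=(Q-1)/3^{a-j+1}$, which is prime to $3$, and let $\omega\in\F_Q$ have order $m$. Define
$$\C=\Bigl\{\Bigl(\sum_{0\le l\le(1-\varepsilon)m}\omega^{il}c_l\Bigr)_{i\in\Z_m} : c_l\in\C_0\Bigr\}\subseteq\C_0^m.$$
This code is invariant under shifting all the $m$ blocks at once and under rotating the blocks. Since $\Z_N\times\Z_m\cong\Z_{Nm}$, it is a $\Z_2\Z_4$-additive cyclic code with $\alpha=\beta=Nm$. Its rate is at least $(1-\varepsilon)(1-3^{-j})/3$. A nonzero word has at least $\varepsilon m$ nonzero blocks, so $\Delta(\C)\ge\varepsilon\eta/6$, and the rates and relative distances stay bounded away from zero. Finally, $\log m$ is at least a constant times $N$, so the time $2^{O(N)}$ is polynomial in the length.
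\end{proof}

\end{document}
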